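\documentclass[aps,pre,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Reaching the Marchenko--Pastur Law through Chaos: The Standard Map at All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Wishart-like matrices whose columns are orbits of the Chirikov standard map. We prove that their eigenvalue density tends to the Marchenko--Pastur law as the kick strength $K$ and the orbit length grow, with no relation imposed between the two. The reason is that the orbits can be coupled to independent random phases for all time. We bound the coupling error in terms of the entropy of the map, and a recent theorem of Slijep\v{c}evi\'c makes this bound $O(1/\ln K)$. For every $K>0$ we also determine what the two moments proposed as detectors of the chaos border measure. The mean eigenvalue is identically one, so its reported minimum at $K\approx\pi^2/4$ is a binning effect. The mean of any limiting density equals the absolutely continuous fraction of the power spectrum, and the growth of the variance measures the sharp spectral lines. Resonances prevent an exact Marchenko--Pastur limit at arbitrarily large fixed $K$.
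\end{abstract}

\maketitle

\section{Introduction}

Chaotic motion is often modelled by noise, and random matrices offer a way to test this model. One arranges many time series as the columns of a matrix and computes the eigenvalues of their correlation matrix \cite{Wishart}. For independent entries the eigenvalues follow the Marchenko--Pastur (MP) law \cite{MP}.

Da Silva and Prado \cite{SP} applied this test to the standard map, using 100 orbits of length 200. They found a density close to the MP law at $K=10$. They also found extrema of the mean and the variance of the eigenvalues at $K\approx2.46$, which they identified with Chirikov's overlap value $\pi^2/4$. The method has since been applied numerically to other systems \cite{SP2,SMTP}.

This paper aims to turn these observations into theorems. The model is the kicked rotor,
\[
\mathcal H(q,p,t)=\frac{p^2}{2}+K\cos q\sum_{k}\delta(t-k),
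\]
whose motion from one kick to the next is the standard map $T$ \cite{Chirikov}:\footnote{In \cite{SP} the second equation is printed with $p_t$. We use the area-preserving map described in the text of that paper.}
\begin{equation}\label{map}
p_{t+1}=p_t+K\sin q_t,\qquad q_{t+1}=q_t+p_{t+1}\pmod{2\pi}.
\end{equation}
Initial conditions are always uniform on the torus, so the orbit is a stationary process.

The difficulty lies in long orbits. The map has elliptic islands for arbitrarily large $K$ \cite{Duarte}, so it need not be ergodic. The correlation estimates of \cite{Blum,BDZ} cover times up to a power of $K$. What is available at infinite times is the metric entropy $h_K$, which equals the area average of the top Lyapunov exponent \cite{Pesin}. Chirikov predicted $h_K\approx\ln(K/2)$, and we write
\[
\Delta_K=\max\{0,\ \ln(K/2)-h_K\}.
\]
Positivity of $h_K$ for large $K$ was proved in \cite{OpenAI}. In a subsequent preprint, Slijep\v{c}evi\'c \cite{Slij} proved that $h_K\ge\ln(K+4)-2^{430}$ whenever $K/2\pi\ge\exp(2^{50000})$. Since $h_K\geq0$, this gives
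\begin{equation}\label{entropy}
\sup_{K\ge4}\Delta_K<\infty .
\end{equation}

We show that \eqref{entropy} forces the orbits to stay close to independent random phases at most times, however long they are followed. The MP law then follows uniformly in the orbit length. Our inequalities are proved in terms of $\Delta_K$, and \eqref{entropy} is used only to conclude that they tend to zero.

Section~\ref{Sec:W} recalls the matrices and what is known about them. Section~\ref{Sec:R} treats in turn the orbits, the density of eigenvalues and its moments. Section~\ref{Sec:C} gives our conclusions.

\section{Wishart-Like Random Matrices: Definitions and Earlier Results}\label{Sec:W}

Let $x_t\in[0,2\pi)$ stand for either $q_t$ or $p_t$. All results hold for both choices. An orbit of length $N\ge2$ gives the standardized column
\[
X^*_t=\frac{x_t-\langle x\rangle}{\sqrt{\langle x^2\rangle-\langle x\rangle^2}},\qquad t=1,\dots,N,
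\]
where the brackets denote averages over these $N$ times. For $K>0$ we have $x_2\ne x_1$ almost surely, so $X^*$ is well defined, and $\|X^*\|^2=N$. As in \cite{SP}, we place $n$ independent columns in an $N\times n$ matrix $M$ and study
\[
G=\frac1N M^{T}M,\qquad \rho_G=\frac1n\sum_{i=1}^n\delta_{\lambda_i(G)} .
\]
Throughout, $n=n(N)$ and $n/N\to c\in(0,\infty)$. The MP law is
\[
\rho_c(d\lambda)=\Big(1-\frac1c\Big)_+\delta_0(d\lambda)+\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi c\lambda}\,\mathbf 1_{[\lambda_-,\lambda_+]}\,d\lambda,\qquad\lambda_\pm=(1\pm\sqrt c)^2 .
\]
It has mean $1$ and variance $c$. We write $s_G(z)$ and $s_c(z)$ for the Stieltjes transforms $\int(\lambda-z)^{-1}d\rho$ of these two measures.

The MP law is the limit for independent, identically distributed entries, with or without standardization \cite{MP,Jiang}. It persists for isotropic columns whose quadratic forms concentrate \cite{BZ,Yaskov}. Merlev\`ede and Peligrad \cite{MPel} found the limit for copies of a stationary process with trivial tail $\sigma$-field. Among deterministic systems, Adhikari, Lemm and Yau \cite{ALY} obtained the MP law for matrices defined by the skew-shift. These results do not cover \eqref{map}: the hypotheses of \cite{BZ,Yaskov,MPel} have not been verified for it, and islands can violate them.

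We use two standard tools. Let $W_1$ be the Wasserstein distance, and let $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_{\rm HS}$ be the trace and Hilbert--Schmidt norms. The inequalities of Lidskii and H\"older \cite{Bhatia} give
\begin{equation}\label{lid}
W_1(\rho_A,\rho_{A'})\le\frac1n\|A-A'\|_{\rm tr},\qquad
\|P^TP-P'^TP'\|_{\rm tr}\le\|P-P'\|_{\rm HS}\big(\|P\|_{\rm HS}+\|P'\|_{\rm HS}\big),
\end{equation}
for symmetric $n\times n$ matrices $A,A'$ and rectangular matrices $P,P'$ of equal size.

The second tool is Szeg\H{o}'s theorem for measures \cite{TZ}. Let $\sigma$ be a probability measure on the circle with absolutely continuous part $f(\varphi)\,d\varphi/2\pi$. Then the eigenvalue distribution of the $N\times N$ Toeplitz matrix $\mathcal T_N=\big(\int e^{i(s-t)\varphi}d\sigma\big)_{s,t}$ converges weakly to the law of $f(\varphi)$, with $\varphi$ uniform.

The letter $C$ denotes positive absolute constants that may change from line to line.

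\section{Main Results}\label{Sec:R}

We begin with the orbits. For $K\ge4$ define
\begin{equation}\label{eps}
\varepsilon_K=\inf_{\tau\ge1}\frac{\Delta_K+e^{\tau}K^{-1/2}\ln K}{\tau}.
\end{equation}
Clearly $\varepsilon_K\ge K^{-1/2}$. The choice $\tau=1+\frac14\ln K$ together with \eqref{entropy}, and the choice $\tau=1$, give respectively
\begin{equation}\label{eps2}
\varepsilon_K\le\frac{C}{\ln K},\qquad\varepsilon_K\le\Delta_K+eK^{-1/2}\ln K .
\end{equation}
Let $\dist$ be the distance on the circle. Let $\bar d_K$ be the infimum of $\E\dist(q_0,U_0)$ over all stationary couplings of $(q_t)$ with a sequence $(U_t)$ of independent uniform angles. This is Ornstein's distance \cite{Ornstein} between the map and white noise.

\begin{theorem}\label{T1}
For every $K\ge4$ there is such a stationary coupling with
\[
\Prob\big(\dist(q_t,U_t)>K^{-1/2}\big)\le C\varepsilon_K\qquad\text{for all }t .
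\]
Moreover,
\[
C^{-1}K^{-1/2}\le\bar d_K\le C\varepsilon_K .
\]
\end{theorem}

Thus $\bar d_K=O(1/\ln K)$. If Chirikov's formula holds with error $O(K^{-1/2})$, the two bounds on $\bar d_K$ agree up to a factor $\ln K$.

The proof reveals the initial condition gradually, just fast enough to follow the orbit, and shows that the next angle is usually still almost uniform. It uses hyperbolic times in the sense of \cite{Pliss,ABV}, which are also applied to the standard map in \cite{OpenAI,Slij}. Coupling one step at a time is a standard device of Ornstein's theory.

Put $B=K+3$ and $V(q)=2+K\cos q$. For uniform $q$ and $K\ge4$,
\begin{equation}\label{V}
\Prob(|V|\le r)\le \frac{Cr}{K}\quad(r>0),\qquad \E\ln(1+|V|)\le\ln\frac K2+\frac{C\ln K}{K}.
\end{equation}
The first bound holds because $|V|\le K/4$ implies $|\cos q|\le3/4$. The second follows from the classical identity $\E\ln|V|=\ln(K/2)$ and from $\E\ln(1+1/|V|)=\int_0^\infty\Prob(|V|\le r)\,dr/(r+r^2)$.

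Fix $\beta\in(0,1)$ and take $(\omega,\theta)$ uniform on $[0,2\pi)^2$. Define real numbers
\[
Q_0=\omega+\beta\theta,\qquad Q_1=\theta,\qquad Q_{t+1}=2Q_t-Q_{t-1}+K\sin Q_t .
\]
Modulo $2\pi$, these are the angles $q_t$ of an orbit with uniform initial condition. The derivatives $u_t=\partial_\theta Q_t$ satisfy
\begin{equation}\label{lin}
u_0=\beta,\qquad u_1=1,\qquad u_{t+1}=V(Q_t)u_t-u_{t-1}.
\end{equation}
Set $\ell_t=\ln\max(|u_t|,|u_{t-1}|)$. Then $\ell_1=0$, $|\ell_{t+1}-\ell_t|\le\ln B$, and
\[
\ell_{t+1}-\ell_t\le a_t:=\ln(1+|V(Q_t)|).
\]
For all but countably many $\beta$, the set of points whose stable Oseledets direction is $(\beta,1)$ has zero area, because these sets are disjoint. We fix such a $\beta$. Then $\ell_N/N$ converges almost surely to the top Lyapunov exponent, and bounded convergence gives $\E\ell_N/N\to h_K$.

For $t\ge2$, we measure the expansion up to time $t$ by
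\[
\gamma_t=\max_{1\le j<t}\exp\Big(-\frac{\ell_t-\ell_j}{t-j}\Big),\qquad\alpha_t=\sqrt B\,\gamma_t .
\]

\begin{lemma}\label{L1}
$\displaystyle\limsup_{N\to\infty}\frac1N\sum_{t=2}^N\E\min(1,\alpha_t)\le C\varepsilon_K$.
\end{lemma}

\begin{proof}
Fix $\tau\ge1$ and $y\in(K^{-1/2},1)$. Put $A=\ln(\sqrt B/y)$ and $\xi_i=(A+\tau-\ell_{i+1}+\ell_i)_+$. If $\alpha_t>y$, some $j<t$ has $\ell_t-\ell_j<A(t-j)$, and hence $\sum_{i=j}^{t-1}\xi_i>\tau(t-j)$. Take the largest such $t\le N$, remove $(j,t]$, and repeat with the times that are at most $j$. The removed intervals are disjoint and cover all these times, so
\[
\#\{2\le t\le N:\alpha_t>y\}\le\frac1\tau\sum_{i=1}^{N-1}\xi_i .
\]
Now $\xi_i\le(a_i-\ell_{i+1}+\ell_i)+(A+\tau-a_i)_+$. By \eqref{V}, the time average of the expectation of the first term tends to a limit at most $\Delta_K+C\ln K/K$. The second term has expectation at most
\[
\int_0^{A+\tau}\Prob(|V|\le e^s)\,ds\le\frac{Ce^{A+\tau}}K\le\frac{Ce^\tau}{y\sqrt K}.
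\]
Therefore
\[
\limsup_{N\to\infty}\frac1N\sum_{t=2}^N\Prob(\alpha_t>y)\le\frac C\tau\Big(\Delta_K+\frac{e^\tau}{y\sqrt K}\Big).
\]
Integrate over $y$ using Fatou's lemma. The range $y\le K^{-1/2}$ adds at most $K^{-1/2}\le\varepsilon_K$. Taking the infimum over $\tau$ finishes the proof.
\end{proof}

Fix $\omega$ and $t\geq2$, and call $\theta_0$ \emph{good} if $\alpha_t(\theta_0)\le1/2$. At a good point write $\alpha=\alpha_t$, $\gamma=\gamma_t$ and $\Lambda=|u_t|$. Since $\gamma<1$, we have $\ell_t>\ell_{t-1}$, so $e^{\ell_t}=\Lambda$. It follows that
\begin{equation}\label{hyp}
|u_j(\theta_0)|\le\gamma^{t-j}\Lambda\quad(1\le j\le t),\qquad\Lambda\ge1/\gamma .
\end{equation}
Define $r(\theta_0)=1/(6\alpha\Lambda)$, which is at most $1/(6\sqrt B)$.

\begin{lemma}\label{L2}
If $\theta_0$ is good and $|\theta-\theta_0|\le r(\theta_0)$, then
\[
|u_j(\theta)|\le2\gamma^{t-j}\Lambda\quad(1\le j\le t),\qquad
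\tfrac12\Lambda\le|u_t(\theta)|\le\tfrac32\Lambda,\qquad|u_t'(\theta)|\le6\alpha^2\Lambda^2 .
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{lin} gives $u'_0=u'_1=0$ and
\[
u'_{j+1}=V(Q_j)u'_j-u'_{j-1}-K\sin(Q_j)\,u_j^2 .
\]
Each step of the homogeneous recurrence multiplies the maximum norm of a pair by at most $B$. The first claimed bound holds for $j=1$, since $u_1$ is constant. Suppose it holds on the whole interval for all $j<k$, where $k\le t$. Since $B\gamma^2=\alpha^2\le1/4$,
\[
|u_k'|\le\sum_{j=1}^{k-1}B^{k-j}u_j^2\le4\Lambda^2\gamma^{2(t-k)}\sum_{i\ge1}\alpha^{2i}\le6\alpha^2\Lambda^2\gamma^{2(t-k)} .
\]
Hence $|u_k(\theta)-u_k(\theta_0)|\le\alpha\Lambda\gamma^{2(t-k)}\le\frac12\Lambda\gamma^{t-k}$. With \eqref{hyp} this closes the induction. The case $k=t$ gives the other two bounds.
\end{proof}

For $t\ge1$, let $I_t(\theta)$ be the largest dyadic subinterval $I$ of $[0,2\pi)$ that contains $\theta$ and satisfies
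\begin{equation}\label{atom}
|I|\max_{1\le j\le t}\sup_I|u_j|\le B^{-1/2}.
\end{equation}
Put $I_0=[0,2\pi)$. For each $\omega$, the intervals $I_t$ form a finite partition that refines the preceding one. The function $Q_t$ varies by at most $K^{-1/2}$ on each $I_t$.

\begin{lemma}\label{L3}
For $t\ge2$, the conditional law of $q_t$ given $(\omega,I_{t-1})$ differs from the uniform law, in total variation, by at most
$C\,\E[\min(1,\alpha_t)\mid\omega,I_{t-1}]$.
\end{lemma}

\begin{proof}
Fix $\omega$ and an interval $I=I_{t-1}$. For a good $\theta_0\in I$, let $J(\theta_0)$ be the largest dyadic interval that contains $\theta_0$ and has length at most $r(\theta_0)$. Then $|J(\theta_0)|>r(\theta_0)/2$.

We first check that $J(\theta_0)\subset I$. The interval $I$ has a dyadic parent $I^*$, because $u_1=1$ and $2\pi>B^{-1/2}$. If $|I^*|\le r(\theta_0)$, Lemma~\ref{L2} would give
\[
|I^*|\max_{1\le j<t}\sup_{I^*}|u_j|\le\frac{2\gamma\Lambda}{6\alpha\Lambda}<B^{-1/2},
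\]
contradicting the maximality of $I$. So $I^*$ is longer than $J(\theta_0)$, and the inclusion follows.

Now let $\theta$ be uniform on $J=J(\theta_0)$. By Lemma~\ref{L2}, $Q_t$ is monotone on $J$. It has a density $g$ on the real line, equal to $1/(|J||u_t|)$ on $Q_t(J)$ and to zero elsewhere. Counting the two jumps, the variation of $g$ is at most
\[
\frac4{|J|\Lambda}+\sup_J\frac{|u_t'|}{u_t^2}\le48\alpha+24\alpha^2\le60\alpha .
\]
The density of $Q_t$ modulo $2\pi$ is $\sum_kg(\cdot+2\pi k)$. Comparing each term with the mean of $g$ over the next interval of length $2\pi$, we see that this sum differs from $1/2\pi$ by at most $60\alpha$. So the total variation error on $J$ is at most $C\alpha_t(\theta_0)$.

The maximal intervals among the $J(\theta_0)$ are disjoint and cover all good points of $I$. On a maximal one we claim that
\begin{equation}\label{cmp}
\alpha_t(\theta_0)\le3\min(1,\alpha_t(\theta))\qquad\text{for all }\theta\in J(\theta_0).
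\end{equation}
This is clear if $\theta$ is not good. If $\theta$ is good, maximality gives $J(\theta)\subset J(\theta_0)$, so $r(\theta)<2r(\theta_0)$. Together with $|u_t(\theta)|\le\frac32|u_t(\theta_0)|$, this yields \eqref{cmp}.

On the uncovered part of $I$ we have $\min(1,\alpha_t)>1/2$, and we bound the error there by $1$. Averaging over the maximal intervals and the uncovered part proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\eta_1,\eta_2,\dots$ be independent sources of randomness, independent of $(\omega,\theta)$. Let $\mathcal F_t$ be generated by $\omega$, $I_t(\theta)$ and $\eta_1,\dots,\eta_t$. Given $\mathcal F_{t-1}$, the point $\theta$ is uniform on $I_{t-1}$.

At step $t$, use $\eta_t$ to draw a fresh uniform point $\tilde\theta_t$ of $I_t(\theta)$, and put $\tilde q_t=Q_t(\tilde\theta_t)$ modulo $2\pi$. Then $\dist(q_t,\tilde q_t)\le K^{-1/2}$. Given $\mathcal F_{t-1}$, the variable $\tilde q_t$ has the law considered in Lemma~\ref{L3}. Use further randomness in $\eta_t$ to draw $U_t$ from $\tilde q_t$, by a maximal coupling of that law with the uniform law.

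By construction, $U_t$ is $\mathcal F_t$-measurable and is uniform given $\mathcal F_{t-1}$. The $U_t$ are therefore independent and uniform. For $t\ge2$, Lemma~\ref{L3} gives
\[
\Prob\big(\dist(q_t,U_t)>K^{-1/2}\big)\le\Prob(U_t\ne\tilde q_t)\le C\,\E\min(1,\alpha_t).
\]
Average the joint law of $(q_t,U_t)_{t\ge1}$ over its first $N$ time shifts, and take a weak limit point. The limit is stationary and has the same two marginals, and it extends to all $t\in\mathbb Z$. The event above is open, so Lemma~\ref{L1} bounds its limiting probability by $C\varepsilon_K$. This also gives $\bar d_K\le C\varepsilon_K$.

For the lower bound, \eqref{map} gives the Bessel functions
\[
\E e^{i(q_2-2q_1+q_0)}=J_0(K),\qquad\E e^{i(q_2-q_1+q_0)}=-J_1(K).
\]
Both expectations vanish for independent uniform angles, so $4\bar d_K\ge\max(|J_0(K)|,|J_1(K)|)$. These two functions have no common zero, and $J_0^2+J_1^2\sim2/(\pi K)$.
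\end{proof}

We now turn to the density of eigenvalues.

\begin{theorem}\label{T2}
There are numbers $r_N\to0$ and, for each $z$ with $\operatorname{Im}z>0$, numbers $r_N(z)\to0$ and $C_z$, none depending on $K$, such that for all $K\ge4$ and $N\ge2$,
\begin{align}
\E W_1(\rho_G,\rho_c)&\le C\sqrt{\varepsilon_K}+r_N,\label{W1}\\
|\E s_G(z)-s_c(z)|&\le C_z\,\varepsilon_K\sqrt{\ln(e+1/\varepsilon_K)}+r_N(z).\label{St}
\end{align}
In particular, $\rho_G$ tends to the MP law in probability as $K\to\infty$ and $N\to\infty$, whatever their relative speeds.
\end{theorem}

By \eqref{eps2}, the terms depending on $K$ are $O((\ln K)^{-1/2})$ and $O(\sqrt{\ln\ln K}/\ln K)$, respectively.

\begin{proof}
Couple each orbit to its own noise sequence by Theorem~\ref{T1}. Let $\tilde x_t\in[0,2\pi)$ be $U_t$ if $x=q$, and $U_t-U_{t-1}$ modulo $2\pi$ if $x=p$. In both cases the $\tilde x_t$ are independent and uniform. Since $p_t=q_t-q_{t-1}$, we have $\dist(x_t,\tilde x_t)\le2K^{-1/2}$ outside an event of probability $C\varepsilon_K$. The probability that $\tilde x_t$ is within $2K^{-1/2}$ of the cut at $0$ is also at most $C\varepsilon_K$. Hence the variables
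\[
X_t=\frac{\sqrt3}{\pi}(x_t-\pi),\qquad Z_t=\frac{\sqrt3}{\pi}(\tilde x_t-\pi),
\]
which are bounded and have mean $0$ and variance $1$, satisfy $\E|X_t-Z_t|\le C\varepsilon_K$.

Let $s$ be the empirical standard deviation of $X$, and put $\kappa=\varepsilon_K+N^{-1/2}$. Then
\[
\frac1N\|X-X^*\|^2=\langle X\rangle^2+(1-s)^2 .
\]
Comparing the first two empirical moments of $X$ with those of $Z$, and using $|1-s|\le|1-s^2|$, gives $\E(|\langle X\rangle|+|1-s|)\le C\kappa$. Both $\langle X\rangle$ and $s$ are bounded. So the error $\zeta=X^*-Z$ obeys
\begin{equation}\label{err}
\frac1N\sum_{t=1}^N\E\big(|\zeta_t|+\zeta_t^2\big)\le C\kappa .
\end{equation}

Let $G_0$ be formed like $G$, with the columns $Z$ in place of $X^*$. Its law does not depend on $K$. The MP theorem and the boundedness of $\E\tr G_0^2/n$ give $\E W_1(\rho_{G_0},\rho_c)\to0$. By \eqref{lid}, \eqref{err} and the Cauchy--Schwarz inequality, $\E W_1(\rho_G,\rho_{G_0})\le C\sqrt\kappa$. This proves \eqref{W1}.

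For \eqref{St}, we replace the columns one at a time, as in \cite{Yaskov}. We may work with $MM^T/N$, since the trace of its resolvent differs from that of $G$ by a constant. Let $R$ be this resolvent with one column removed. Inserting a column $w$ changes the trace by
\[
-\frac{w^TR^2w/N}{1+w^TRw/N}.
\]
The denominator has modulus at least $\operatorname{Im}z/|z|$, and $\|w\|^2\le3N$ for $w=X^*$ and $w=Z$. Since $R$ is independent of the pair $(X^*,Z)$,
\[
|\E s_G(z)-\E s_{G_0}(z)|\le\frac{C_z}{N}\sup_A\E\big|X^{*T}AX^*-Z^TAZ\big|,
\]
where $A$ ranges over deterministic complex symmetric matrices of norm at most one.

The difference inside the expectation is $\zeta^TA\zeta+2\sum_t\zeta_t(AZ)_t$. The first term contributes at most $CN\kappa$. Hoeffding's inequality gives $\Prob(|(AZ)_t|>y)\le4e^{-y^2/12}$. Splitting at level $y$,
\[
\E|\zeta_t(AZ)_t|\le y\,\E|\zeta_t|+C(\E\zeta_t^2)^{1/2}e^{-y^2/30}.
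\]
Take $y^2=15\ln(e+1/\kappa)$ and sum over $t$. By \eqref{err}, the resulting bound on $|\E s_G-\E s_{G_0}|$ is $C_z\kappa\sqrt{\ln(e+1/\kappa)}$. This expression is subadditive in $\kappa$, and $\E s_{G_0}(z)\to s_c(z)$, so \eqref{St} follows.
\end{proof}

We next examine the two moments used in \cite{SP}. Here $K>0$ is arbitrary, and no entropy estimate is needed.

Let $\bar x$ and $v$ be the mean and variance of $x_t$ along the infinite orbit. They exist almost surely by Birkhoff's theorem. On the invariant set $\{v=0\}$ we have $x_1=x_0$ almost surely, so this set has zero area. The stationary process $Y_t=(x_t-\bar x)/\sqrt v$ has $\E Y_t^2=1$. Its \emph{power spectrum} is the probability measure $\sigma$ defined by
\[
\E Y_0Y_t=\int e^{it\varphi}\,d\sigma(\varphi).
\]
Write $f\,d\varphi/2\pi$ for the absolutely continuous part of $\sigma$, and $\sigma_{\rm ac}$ for the mass of that part.

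\begin{theorem}\label{T3}
Fix any $K>0$.
\begin{enumerate}
\item[(i)] The mean of $\rho_G$ equals $1$ for every $N$ and $n$. A mean computed from a histogram differs from $1$ by at most the bin width.
\item[(ii)] Every weak limit point of $\E\rho_G$, as $N\to\infty$, has mean exactly $\sigma_{\rm ac}$.
\item[(iii)] The variance satisfies
\[
\lim_{N\to\infty}\frac1n\,\E\int(\lambda-1)^2d\rho_G=\sum_\varphi\sigma(\{\varphi\})^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Every diagonal entry of $G$ is $1$. A histogram moves each eigenvalue by at most one bin width.

For the other parts, put $\Sigma=\E X^*X^{*T}$, so that $\tr\Sigma=N$, and let $Y=(Y_1,\dots,Y_N)$. Since $x_t$ is bounded and $v>0$, Birkhoff's theorem gives $\|X^*-Y\|^2/N\to0$ almost surely. This quantity is at most $2+2\|Y\|^2/N$, which converges in $L^1$. So its expectation also tends to zero, and \eqref{lid} gives
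\begin{equation}\label{toep}
\|\Sigma-\mathcal T_N\|_{\rm tr}=o(N).
\end{equation}
By Szeg\H{o}'s theorem, the eigenvalue distribution of $\Sigma$ converges weakly to the law of $f$.

(ii) Take $L>0$ that is not an atom of the law of $f$. Let $\Pi$ be the spectral projection of $\Sigma$ onto the eigenvalues at most $L$. Write $G=G_1+G_2$ with $G_1=M^T\Pi M/N$. Both terms are positive semidefinite, and $G_2$ has rank at most $N/L$. Moreover,
\[
\frac1n\E\tr G_1=\frac1N\tr\Pi\Sigma\longrightarrow m_L:=\int_{f\le L}f\,\frac{d\varphi}{2\pi},
\]
and, by independence of the columns,
\[
\frac1n\E\tr G_1^2\le1+\frac{n-1}{N^2}\tr(\Pi\Sigma)^2\le1+\frac{nL}N .
\]
For $S>0$, interlacing gives the upper bound in
\[
\tr G_1-\frac{\tr G_1^2}{4S}\le\sum_i\min(\lambda_i(G),S)\le\tr G_1+\frac{SN}L .
\]
The lower bound follows from $G\ge G_1$ and $\min(\lambda,S)\ge\lambda-\lambda^2/4S$. Every limit point $\nu$ therefore satisfies
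\[
m_L-\frac{1+cL}{4S}\le\int\min(\lambda,S)\,d\nu\le m_L+\frac S{cL}.
\]
On the right let $L\to\infty$ and then $S\to\infty$. On the left take the limits in the opposite order. Both sides tend to $\sigma_{\rm ac}$.

(iii) We have exactly
\[
\E\int(\lambda-1)^2d\rho_G=\frac1n\sum_{i\ne j}\E G_{ij}^2=\frac{n-1}{N^2}\tr\Sigma^2 .
\]
By \eqref{toep} we may replace $\Sigma$ by $\mathcal T_N$ in $\tr\Sigma^2/N^2$. Wiener's lemma then gives
\[
\frac{\tr\mathcal T_N^2}{N^2}=\sum_{|t|<N}\frac{N-|t|}{N^2}\,(\E Y_0Y_t)^2\longrightarrow\sum_\varphi\sigma(\{\varphi\})^2.\qedhere
\]
\end{proof}

Parts (i) and (ii) are compatible because a vanishing fraction of the eigenvalues carries the trace $(1-\sigma_{\rm ac})n$ to infinity. Part (i) shows that the minimum of the mean eigenvalue of the standardized matrix, reported in \cite{SP}, is an effect of the histogram. The bin width used there is set by the extreme eigenvalues, so the curve can depend on $K$ although the mean does not.

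Combining the two analyses shows that the whole power spectrum becomes white.

\begin{corollary}
For $K\ge4$,
\[
1-\sigma_{\rm ac}\le\int|f-1|\,\frac{d\varphi}{2\pi}\le C\sqrt{\varepsilon_K}.
\]
In particular, $\sigma$ tends to the uniform measure in total variation as $K\to\infty$.
\end{corollary}

\begin{proof}
The first inequality is immediate. Since $\E ZZ^T$ is the identity, \eqref{lid} and \eqref{err} give $\|\Sigma-\mathrm{Id}\|_{\rm tr}\le CN\sqrt\kappa$. Let $N\to\infty$, and use the weak convergence of the eigenvalue distribution of $\Sigma$ to the law of $f$.
\end{proof}

Finally, we show that the term depending on $K$ in \eqref{W1} cannot be removed, even for large $K$.

\begin{theorem}\label{T4}
For each integer $m\ge0$ there is a nonempty interval $(K_m,(2m+1)\pi)$, with $K_0=2$, on which $\sigma(\{\pi/2\})>0$ for almost every $K$. For these $K$, no limit point of $\E\rho_G$ is the MP law, and the expected eigenvalue variance grows linearly in $n$.
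\end{theorem}

\begin{proof}
For $0<b<\pi/2$, repeat periodically the angles
\[
(q_0,q_1,q_2,q_3)=(\pi+b,\ \pi+b,\ \pi-b,\ \pi-b).
\]
This is an orbit of \eqref{map} when $K=(2b+2\pi m)/\sin b$. At all four points $V$ takes the value $2-(2b+2\pi m)\cot b$. This value increases strictly from $0$ to $2$ on an interval $b_m<b<\pi/2$, with $b_0=0$. On that interval $dK/db=V/\sin b>0$, so $K$ sweeps out an interval $(K_m,(2m+1)\pi)$, with $K_0=2$.

Write $V=2\cos\psi$. The multipliers of the orbit are $e^{\pm4i\psi}$, and $\psi$ is a nonconstant analytic function of $K$. Hence $4\psi/2\pi$ is Diophantine for almost every $K$. By R\"ussmann's theorem \cite{Russ}, an elliptic fixed point of a real analytic area-preserving map with Diophantine rotation number is Lyapunov stable. Applied to $T^4$, it gives an open set of initial conditions whose orbits stay as close as we wish to the periodic one.

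On the periodic orbit, $q_0-q_2=2b$ and $p_0-p_2=4b-2\pi$. Both differences are nonzero, and none of these four coordinates lies on the cut at $0$. So, on a small enough open set, $x_{4k}-x_{4k+2}$ has a fixed sign and stays away from zero for all $k\geq0$. There the real part of $N^{-1}\sum_{t=1}^Ne^{-i\pi t/2}Y_t$ does not tend to zero.

By the mean ergodic theorem, this average converges in $L^2$ to a function of squared norm $\sigma(\{\pi/2\})$, which is therefore positive. The remaining claims follow from Theorem~\ref{T3}, because the MP law has mean $1$.
\end{proof}

The value $\pi^2/4$ lies in the first of these intervals, $(2,\pi)$. For almost every $K$ in that interval, Theorems~\ref{T3} and~\ref{T4} show that the variance for long orbits is dominated by spectral lines, among them that of the period-four islands. This suggests that the extrema seen in \cite{SP} reflect resonances. We have not derived their numerical position.

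\section{Conclusions}\label{Sec:C}

We have proved that Wishart-like matrices built from the standard map approach the MP law at large $K$, uniformly in the orbit length. This follows from a stronger property: the orbits converge to independent random phases in Ornstein's distance. The eigenvalue density thus loses its ability to separate this chaos from noise as $K$ grows.

At every fixed $K>0$, the moments have an exact meaning. The mean eigenvalue is constant, the mean of the limiting density is the absolutely continuous fraction of the power spectrum, and the variance divided by $n$ tends to the sum of the squared weights of the spectral lines. The variance diverges for arbitrarily large $K$, so its growth is not specific to the border of chaos.

Two limitations remain. The constant inherited from \cite{Slij} is far too large to give information at $K=10$. There is also a gap between our bounds $1/\ln K$ and $K^{-1/2}$ on the distance to noise. By \eqref{eps2}, a proof of Chirikov's entropy formula with error $O(K^{-1/2})$ would close it up to one logarithm.

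\end{document}
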